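\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\Z{\mathcal Z}
\def\R{\mathcal R}
\def\a{\alpha}
\def\h{\hbar}
\def\br#1{\langle #1\rangle}

\begin{document}
\title{Quantum superintegrable systems and reduction of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov obtained $n+g$ independent integrals for St\"ackel systems with $n$ degrees of freedom by reducing a divisor on a hyperelliptic curve of genus $g<n$. We prove the quantum version of this result for all $n>g$. The reduction algorithm can be carried out with fractions of differential operators, exactly in $\h$, and its output obeys canonical commutation relations. For divisors with unequal multiplicities we find an obstruction at order $\h^2$. We also prove quantum superintegrability for a class of non-hyperelliptic curves.
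\end{abstract}

\section{Introduction}
Separation of variables assigns to a point of phase space a curve $X$ of genus $g$ and a divisor $D$ of degree $n$ on it. Suppose that $n>g$ and that the quadratures fixing the shape of the trajectories contain all holomorphic differentials. Then the class of $D$ is conserved. Tsiganov \cite{ts} used this fact, the Riemann-Roch theorem and Cantor's algorithm \cite{cantor} to construct $n+g$ independent integrals for hyperelliptic $X$, also when the points of $D$ have multiplicities. He computed the Poisson algebra of such integrals for elliptic curves in \cite{tsk} and for a non-hyperelliptic magnetic chain in \cite{tsgl}.

These results concern classical mechanics. In arbitrary dimension, quantum superintegrability is known for families of St\"ackel systems whose additional integrals are differential operators \cite{serg,bm}. Quantizations of affine Jacobians \cite{smir} and of their addition law \cite{ko} have also been studied. The Riemann-Roch integrals, however, are rational in the momenta, and we know of no earlier quantization of them for $n\geq g+2$. We prove the following.
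\begin{itemize}
\item For the systems of \cite[Section 2]{ts} all Riemann-Roch integrals have exact quantum counterparts. They are given by a finite algorithm and satisfy explicit commutation relations (Proposition \ref{main}).
\item For $n\geq g+2$ this requires fractions of differential operators (Proposition \ref{nopol}).
\item Unequal multiplicities produce a quantum anomaly (Proposition \ref{anom}). In both examples of \cite[Section 3]{ts} it destroys every additional integral.
\item The Riemann-Roch integrals can also be quantized for the curves $p^a=x^b+\cdots$ with any coprime $a,b$ (Proposition \ref{nonhyp}).
\end{itemize}

\subsection{Fractions of differential operators}
Let $\mathcal A$ be the algebra over $\C[\h]$ generated by $x_i$ and $p_i=\h\,\partial/\partial x_i$, $i=1,\ldots,n$. It is a Noetherian domain and $\mathcal A/\h\mathcal A$ is a domain, so the elements outside $\h\mathcal A$ satisfy the Ore condition. Let $\D$ be the ring of fractions $P^{-1}Q$ with $P,Q\in\mathcal A$, $P\notin\h\mathcal A$.

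Setting $\h=0$ sends $J\in\D$ to its \emph{symbol} $\bar J\in\F=\C(x,p)$. An element of $\D$, or a matrix over $\D$, is invertible if its symbol is. Normal ordering embeds $\D$ into $\F[[\h]]$ with the product
\begin{equation}\label{star}
A\star B=\sum_{\kappa\in\mathbb Z_{\geq0}^n}\frac{\h^{|\kappa|}}{\kappa!}\,\partial_p^\kappa A\;\partial_x^\kappa B .
\end{equation}
We call elements of $\D$ \emph{independent} if their symbols are functionally independent.

Quantum separation relations have the form
\begin{equation}\label{sep}
L_0^{(i)}+\sum_{k=1}^nL_k^{(i)}I_k=0,\qquad i=1,\ldots,n,
\end{equation}
where $L_k^{(i)}\in\mathcal A$ involves only $x_i,p_i,\h$ and $\det(\bar L_k^{(i)})_{i,k=1}^n\neq0$. Their solutions $I_k\in\D$ commute \cite{bt,er}. Indeed, for $i<j$ the identity $[L_0^{(i)},L_0^{(j)}]=0$ reads $\sum_{k,l}L_k^{(i)}L_l^{(j)}[I_k,I_l]=0$, and the symbol of this linear system is the exterior square of an invertible matrix. We write $\a_k=\bar I_k$. The superintegrable Hamiltonians will be $I_{g+1},\ldots,I_n$.

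\begin{defi}
$Z$ is the field of functions in $\F$ that are symmetric in the pairs $(x_i,p_i)$ and Poisson commute with $\a_{g+1},\ldots,\a_n$. Likewise, $\Z$ is the ring of symmetric elements of $\D$ that commute with $I_{g+1},\ldots,I_n$.
\end{defi}
The symbols of the elements of $\Z$ form a subfield of $Z$. The question is whether they fill it.

\subsection{Superintegrable systems and quantum divisors}
Let $n>g\geq1$ and consider the curves
\begin{equation}\label{curve}
X:\qquad y^2=f(x;\a)=f_0(x)+\phi(x)\sum_{k=1}^nh_k(x)\,\a_k .
\end{equation}
Here $f_0,\phi,h_k$ are polynomials, $\phi\neq0$ has degree $M\leq g+1$, the $h_k$ are linearly independent, and $h_k=x^{k-1}$ for $k\leq g$. For generic $\a$ the polynomial $f$ must have degree $2g+1$ or $2g+2$ and simple roots. Up to the numbering of the $\a_k$, this class contains the systems constructed in \cite[Section 2]{ts}. The quantum integrals are defined by
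\begin{equation}\label{qsep}
\phi(x_i)^2\,\frac{p_i^2}{m_i^2}=f(x_i;I)+\h^2\tau_i(x_i),\qquad i=1,\ldots,n,
\end{equation}
with the $I_k$ standing on the right, positive integers $m_i$ and polynomials $\tau_i$. The orderings $p\phi p$ and $\sqrt\phi\,p\sqrt\phi\,p$ of $\phi p^2$ reduce to this form, with $\deg\tau_i\leq 2g$, by the automorphism $p\to p+\mathrm{const}\cdot\h\phi'/\phi$.

Classically $P_i=(x_i,y_i)$ with $y_i=\phi(x_i)p_i/m_i$ are points of $X$. By St\"ackel's quadratures, the Hamiltonian fields of $\a_{g+1},\ldots,\a_n$ span the common kernel on $X^n$ of the forms
\begin{equation}\label{abel}
d\theta_k=\sum_{i=1}^n m_i\frac{x_i^{k-1}dx_i}{2y_i},\qquad k=1,\ldots,g .
\end{equation}

Let $z,t$ be central variables. A prime will always denote a derivative. Put
\[
\br{A,B}=\frac{A(z)B(t)-A(t)B(z)}{z-t},
\]
which is symmetric in $z$ and $t$.

\begin{defi}
A \emph{quantum divisor} of degree $\nu$ over a $\C[\h]$-algebra $K$ is a pair $U,V\in K[z]$, with $U$ monic of degree $\nu$ and $\deg V<\nu$, such that
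\begin{equation}\label{can}
[U(z),U(t)]=[V(z),V(t)]=0,\qquad [V(z),U(t)]=\h\br{\phi\bmod U,\,U}.
\end{equation}
It \emph{lies on} $F\in K[z]$ if for some $W\in K[z]$
\begin{equation}\label{on}
F=V^2+\h(\phi V'-\phi'V)+UW .
\end{equation}
\end{defi}
At $\h=0$ these are Mumford's coordinates of a divisor on $y^2=F$, and (\ref{can}) quantizes their standard Poisson brackets \cite{van}. If $\nu\geq M$, one may replace $\phi\bmod U$ by $\phi$.

When $\deg f=2g+2$ and $n-g$ is odd, classical reduction needs a square root $s$ of the leading coefficient of $f$. If that coefficient depends on $\a$, we adjoin $s$ to $\Z$ as a central element. In all other cases $\Z[s]$ means $\Z$. Our main result is the following.

\begin{prop}\label{main}
Let $m_i=1$ and $\tau_i=\tau$ for all $i$, with $\deg\tau\leq2g$. There is a quantum divisor of degree $g$ over $\Z[s]$ which lies on $f(z;I)+\h^2\tau(z)$ and whose symbol is the reduced divisor of $P_1+\cdots+P_n$. Every function in $Z$ is the symbol of an element of $\Z$. In particular, $I_{g+1},\ldots,I_n$ have $n+g$ independent common integrals in $\D$.
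\end{prop}

\section{Superintegrable quantum St\"ackel systems}
In this section $m_i=1$ and $\tau_i=\tau$.

\subsection{One step of the reduction}
The idea is that $U,V,W$ generate an $sl_2$ current algebra in which $U$ and $W$ play symmetric roles. A step of Cantor's algorithm is then Sklyanin's separation of variables for the Gaudin model \cite{skl}, performed with $W$ in place of $U$.

\begin{lem}\label{cur}
Let $U,V,W\in K[z]$ satisfy (\ref{on}) with $F=F_*+\phi R$, and let
\[
[U(z),U(t)]=[V(z),V(t)]=0,\qquad [V(z),U(t)]=\h\br{\phi,U}.
\]
Assume that $U$ is monic of degree $\nu$, that $\deg V,\deg W\leq\nu$ and $\deg R<\nu$, that the resultant of $U$ and $\phi$ is invertible, and that the coefficients of $F_*$ commute with those of $U,V,W$. Then
\begin{gather}
[U(z),W(t)]=2\h\br{\phi,V},\quad [V(z),W(t)]=-\h\br{\phi,W},\quad [W(z),W(t)]=0,\label{sl2}\\
[R(z),V(t)]=\h\br{U,W},\qquad [R(z),W(t)]=-2\h\br{V,W}.\label{lax}
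\end{gather}
\end{lem}

\begin{proof}
Let $u,v,w$ be $U,V,W$ divided by $\phi$, so that $T=F/\phi^2=v^2+\h v'+uw$. Write $\delta u=(u(z)-u(t))/(z-t)$, and similarly for $v,w$. Then $[v(z),u(t)]=-\h\,\delta u$. It follows that $[v(z),\delta u]=-\h\,\partial_z\delta u$ and
\[
[v(z)^2+\h v'(z),u(t)]=-2\h\,\delta u\cdot v(z).
\]
Commuting $T(z)$ with $u(t)$ and $v(t)$, and using $\delta A\cdot B(z)=A(z)\,\delta B+\br{A,B}$, we get
\begin{align*}
[T(z),u(t)]+2\h\br{u,v}&=u(z)\bigl([w(z),u(t)]-2\h\,\delta v\bigr),\\
[T(z),v(t)]-\h\br{u,w}&=u(z)\bigl([w(z),v(t)]+\h\,\delta w\bigr).
\end{align*}
After multiplication by $\phi(z)^2\phi(t)$, each identity has the form $\phi(z)A=U(z)B$ with polynomials $A,B$ and $\deg_zA<\nu$. As the resultant is invertible, $A$ is divisible by $U(z)$ on the left. Hence $A=B=0$.

In particular $[v(z),w(t)]=\h\,\delta w$, which gives $[v(z)^2+\h v'(z),w(t)]=2\h\,v(z)\,\delta w$ as above. Together with $[u(z),w(t)]=-2\h\,\delta v$ this yields
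\[
[T(z),w(t)]+2\h\br{v,w}=u(z)\,[w(z),w(t)],
\]
and both sides vanish for the same reason. Clearing denominators gives (\ref{sl2}) and (\ref{lax}).
\end{proof}

\begin{lem}\label{step}
Assume in addition that $W$ has degree $d$, $1\leq d<\nu$, that its leading coefficient $\lambda$ is invertible, and that $\deg V\leq d+1$ and $M\leq d+1$. With subscripts denoting coefficients, put
\begin{equation}\label{red}
\tilde U=\lambda^{-1}W,\qquad \tilde V=\tilde Uq-V,\qquad q=V_{d+1}z+V_d-\tilde U_{d-1}V_{d+1}.
\end{equation}
Then $(\tilde U,\tilde V)$ is a quantum divisor of degree $d$ lying on $F$. It commutes with $R_k$ for all $k\geq d$.
\end{lem}

\begin{proof}
The choice of $q$ gives $\deg\tilde V<d$. By (\ref{sl2}) the coefficients of $\tilde U$ commute and $[V(z),\lambda]=-\h\phi_{d+1}W(z)$. With $\psi=\phi\bmod\tilde U$ we obtain
\begin{equation}\label{vu}
[V(z),\tilde U(t)]=-\h\br{\phi,\tilde U}+\h\phi_{d+1}\tilde U(z)\tilde U(t)=-\h\br{\psi,\tilde U}.
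\end{equation}
The right side has degree less than $d$ in $z$. So $V_d$ and $V_{d+1}$ commute with $\tilde U$, and all coefficients of $q$ and $\tilde U$ commute with each other. This proves $[\tilde V(z),\tilde U(t)]=\h\br{\psi,\tilde U}$. The coefficient of $t^{d-1}$ in (\ref{vu}) gives $[V(z),q(t)]=-\h V_{d+1}\psi(z)$, whence
\[
[V(z),\tilde U(t)q(t)]=-\h\br{q\psi,\tilde U}.
\]
This is symmetric in $z,t$, so $[\tilde V(z),\tilde V(t)]=0$.

At $t=z$, relation (\ref{sl2}) turns (\ref{on}) into $F=V^2-\h(\phi V'-\phi'V)+WU$. Relation (\ref{vu}) at $t=z$ gives $V\tilde U\equiv\h\phi\tilde U'$ modulo the right ideal $\tilde UK[z]$. Modulo this ideal, therefore,
\[
\tilde V^2+\h(\phi\tilde V'-\phi'\tilde V)\equiv V^2-\h(\phi V'-\phi'V)-V\tilde Uq+\h\phi\tilde U'q\equiv F .
\]

Finally let $k\geq d$. By (\ref{lax}), $[R_k,W(t)]$ equals $-2\h V_{d+1}W(t)$ for $k=d$ and zero for $k>d$. In both cases $[R_k,\lambda^{-1}W]=0$. Since $[U(z),W(t)]$ is symmetric,
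\[
\br{U,W}=\frac{W(t)U(z)-W(z)U(t)}{z-t}.
\]
On expanding at $z=\infty$, only the first term contributes to the coefficient of $z^k$. Thus $[R_k,V]\in\tilde UK[z]$. Then $[R_k,\tilde V]$ lies in $\tilde UK[z]$ and has degree less than $d$, so it vanishes.
\end{proof}

\subsection{Replacing Hamiltonians by parameters}\label{ccm}
Lemma \ref{cur} needs a polynomial $F_*$ that commutes with the divisor. We obtain one by a version of the coupling constant metamorphosis \cite{hgdr,kmp} adapted to fractions.

Start from (\ref{sep}), with the same operators $L_k$ for each $i$. Choose operators $E_1,\ldots,E_n$ in one variable with $E_k=L_k$ for $k\leq g$ and $\det(\bar E_k^{(i)})\neq0$. For central variables $c_{g+1},\ldots,c_n$ define commuting elements $H_k\in\D[c]$ by
\begin{equation}\label{aux}
L_0^{(i)}+\sum_{l>g}c_lL_l^{(i)}+\sum_{k=1}^nE_k^{(i)}H_k=0 .
\end{equation}
Subtracting (\ref{sep}) we find, with some $\Gamma_{kl}\in\D$,
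\begin{equation}\label{gam}
\sum_{l>g}\Gamma_{kl}(c_l-I_l)=\begin{cases}H_k-I_k,&k\leq g,\\ H_k,&k>g.\end{cases}
\end{equation}
The block $(\Gamma_{kl})_{k,l>g}$ is invertible. Indeed, $-\Gamma$ consists of the last $n-g$ columns of the invertible matrix $(E_k^{(i)})^{-1}(L_k^{(i)})$, whose first $g$ columns are those of the unit matrix.

Let $\mathcal O$ be the local ring of $\F[c]$ at the point $c_l=\a_l$, and let $\R=\mathcal O[[\h]]$ with the product (\ref{star}). Let $\F[c][[\h]]$ act on $\F[[\h]]$ by left multiplication, with $c_l$ acting as right multiplication by $I_l$. An element whose symbol is nonzero at $c=\a$ acts bijectively. Modulo any power of $\h$ such elements are ad-nilpotent, so they form an Ore set, and the localization is $\R$ modulo that power. The action therefore extends to $\R$. Put
\[
e(J)=J\cdot1 .
\]
For $J\in\D[c]$ this is the substitution of $I_l$ for $c_l$ on the right, so $e(J)\in\D$. In general the symbol of $e(J)$ is $\bar J|_{c=\a}$. By (\ref{gam}), $e(H_k)=I_k$ for $k\leq g$ and $e(H_k)=0$ for $k>g$.

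\begin{lem}\label{sub}
If $J\in\R$ commutes with $H_{g+1},\ldots,H_n$, then $e(J)$ commutes with $I_{g+1},\ldots,I_n$, and $e(PJ)=e(P)e(J)$ for all $P\in\R$.
\end{lem}

\begin{proof}
For $k>g$ we have $\sum_l\Gamma_{kl}[e(J),I_l]=H_k\cdot e(J)=J\cdot e(H_k)=0$, which proves the first claim. Right multiplication by $e(J)$ therefore commutes with the action of $\R$. Hence $P\cdot e(J)=(P\cdot1)\,e(J)$.
\end{proof}

\subsection{The reduction algorithm}
Take $L_0=f_0+\h^2\tau-\phi^2p^2$, $L_k=\phi h_k$ and $E_k=\phi x^{k-1}$. Then (\ref{aux}) reads $\phi(x_i)^2p_i^2=F(x_i)$, with $x_i$ substituted on the left, where
\[
F(z)=f_0+\h^2\tau+\phi\sum_{l>g}c_lh_l+\phi\sum_{k=1}^nH_kz^{k-1}.
\]
Linear independence of the $h_k$ gives $M+n-1\leq\deg f$, so $\deg F\leq\deg f$.

\medskip\noindent\textbf{Input.} The polynomials
\begin{equation}\label{inp}
U(z)=\prod_{i=1}^n(z-x_i),\qquad V(z)=\sum_{i=1}^n\Bigl(\prod_{j\neq i}\frac{z-x_j}{x_i-x_j}\Bigr)\phi(x_i)\,p_i .
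\end{equation}
\begin{enumerate}
\item While $\nu=\deg U\geq g+2$, find $W$ from (\ref{on}) and apply (\ref{red}) with $d=\nu-2$.
\item If $\nu=g+1$, replace $V$ by $V+sU$, where $s^2=F_{2g+2}$ and $s=0$ if $\deg f=2g+1$. Find $W$ from (\ref{on}) and apply (\ref{red}) with $d=g$.
\item Apply $e$ to the coefficients.
\end{enumerate}
\textbf{Output.} The quantum divisor of Proposition \ref{main}.

\begin{proof}[Proof of Proposition \ref{main}]
\emph{The input is a quantum divisor on $F$.} Put $y_i=\phi(x_i)p_i$. The relations $y_i=\sum_kx_i^kV_k$ have the form (\ref{sep}), so the $V_k$ commute. Both sides of the last relation in (\ref{can}) have degree less than $n$ in $z$ and equal $\h\phi(x_i)U(t)/(x_i-t)$ at $z=x_i$. Moreover,
\[
\phi(x_i)^2p_i^2=y_i^2-\h\phi'(x_i)y_i=\bigl(V^2+\h\phi V'-\h\phi'V\bigr)(x_i).
\]
Elements of $U\R[z]$ vanish under left substitution of $x_i$. So the remainder of $F-V^2-\h(\phi V'-\phi'V)$ modulo $U$ vanishes at every $x_i$, and is zero.

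\emph{The required inverses exist.} At $\h=0$, $c=\a$ we are running the classical algorithm on a generic divisor of $X$. A generic divisor of degree $\nu$ gives a generic member $V$ (or $V+sU$) of a $\nu$-parameter family of polynomials, since $V$ determines the divisor up to finitely many choices. Hence $f-V^2$ has the expected degree, for either sign of $s$. By interpolation the remaining $d$ zeros of $y-V$ can be moved independently, so the next divisor is again generic. Thus the symbols of all the leading coefficients $\lambda$ and of all the resultants are nonzero at $c=\a$, and these elements are invertible.

\emph{The lemmas apply.} Suppose that the current divisor has degree $\nu$ and commutes with $H_k$ for $k>\nu$. Put $R=\sum_{k\leq\nu}H_kz^{k-1}$. Then $F_*=F-\phi R$ commutes with $U,V,F$, and hence with $W$. In step 1 we have $\deg F\leq2\nu-2$ and $M\leq\nu-1$, so $\deg W=\nu-2$ and Lemma \ref{step} applies.

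In step 2, $F_{2g+2}$ is a coefficient of $F_*$. So $s$, if it is not a number, can be adjoined as a central element to the centralizer of $H_{g+2},\ldots,H_n$ in $\R$. The shift $V\to V+sU$ preserves the commutation relations. It preserves (\ref{on}) with $W$ replaced by $W-2sV-s^2U$, which has degree $g$. Lemma \ref{step} applies again. In either case we end with a quantum divisor of degree $g$ on $F$ that commutes with $H_{g+1},\ldots,H_n$.

By Lemma \ref{sub}, $e$ is a homomorphism on the centralizer of these elements. We extend it by $e(J_0+sJ_1)=e(J_0)+s\,e(J_1)$, where on the right $s^2=e(F_{2g+2})$. The output is thus a quantum divisor on $e(F)=f(z;I)+\h^2\tau$. It is symmetric, commutes with $I_{g+1},\ldots,I_n$, and its symbol is the reduced divisor.

\emph{The output consists of fractions.} So far it is only a series in $\h$. We claim that, as long as $\nu\geq g+1$, the coefficients of $U,V$ lie in $\D[c]$ and
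\[
\deg(U-U|_{c=0})\leq2g-\nu,\qquad \deg(V-V|_{c=0})\leq2g+1-\nu .
\]
The input does not depend on $c$. If the claim holds for $\nu$ and $d=\nu-2\geq g+1$, then (\ref{on}) gives
\[
\deg(W-W|_{c=0})\leq 2g+2-\nu=2g-d<d-1 .
\]
So $\lambda$ and $q$ do not depend on $c$, and the claim for $d$ follows from (\ref{red}).

Only the last $\lambda$ can therefore depend on $c$. By (\ref{red}), each coefficient $J$ of the last divisor satisfies $PJ=Q$, where $P=\lambda^2$ and $Q$ are polynomials in $c,s$ over $\D$. If $s$ was not adjoined, Lemma \ref{sub} gives $e(J)=e(P)^{-1}e(Q)\in\D$. Otherwise $e(P)e(J)=e(Q)$ is a linear system over $\D$ for the two components of $e(J)$. The determinant of its symbol is the product of the values of $\bar P|_{c=\a}$ for the two signs of $s$, which is nonzero. So both components lie in $\D$.

\emph{All integrals are obtained.} By (\ref{abel}), a function in $Z$ is constant on the fibres of the Abel map of the $n$-th symmetric power of $X$, which are projective spaces. It is therefore a rational function of $\a$, $s$ and the coordinates of the reduced divisor. Substitute the corresponding operators, in any order, into its numerator and denominator. The quotient is an element $J_0+sJ_1$ of $\Z[s]$, and $J_0\in\Z$ has the required symbol. Finally, $Z$ has transcendence degree $g$ over $\C(\a)$.
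\end{proof}

\begin{exam}
Take $n=3$, $g=1$ and the system of \cite[Example 6]{ts},
\[
p_i^2=Ax_i^4+Bx_i^3+x_i^2I_3+x_iI_2+I_1 .
\]
Here Lemma \ref{step} applies directly, with $R=I_3z^2+I_2z+I_1$. The coefficients $V_0,V_1,V_2$ in (\ref{inp}) are commuting first order operators. One step gives $\tilde U=z-\mathsf x$ and $\tilde V=\mathsf y$, where
\[
\mathsf x=-x_1-x_2-x_3-(B-2V_1V_2)(A-V_2^2)^{-1},\qquad \mathsf y=-\mathsf x^2V_2-\mathsf xV_1-V_0 .
\]
These operators commute with $I_2$ and $I_3$, and
\[
[\mathsf y,\mathsf x]=\h,\qquad I_1=\mathsf y^2-A\mathsf x^4-B\mathsf x^3-I_3\mathsf x^2-I_2\mathsf x .
\]
So $I_1$ is a one-dimensional quartic oscillator in which $I_2,I_3$ are central parameters.
\end{exam}

\subsection{Fractions cannot be avoided}
\begin{prop}\label{nopol}
Let $n\geq g+2$. If $J\in\C(x)[p]$ Poisson commutes with $\a_{g+1},\ldots,\a_n$, then it is a function of $\a_1,\ldots,\a_n$. Hence no differential operator in $\D$ that commutes with $I_{g+1},\ldots,I_n$ is independent of $I_1,\ldots,I_n$.
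\end{prop}

\begin{proof}
Otherwise, for generic $\a$, the restriction of $J$ to $X^n$ has an irreducible polar hypersurface $Y$. Either some $P_i$ is at infinity on $Y$, or $Y$ is a component of $Q(x)=0$ for an irreducible polynomial $Q$ that does not depend on $\a$. At a generic point of $Y$ the forms (\ref{abel}) are independent and their kernel is tangent to $Y$. So the conormal of $Y$ is $\sum h(x_i)dx_i/y_i$ for a polynomial $h\neq0$ of degree less than $g$.

This $h$ vanishes at each $x_i$ absent from the equation of $Y$, so that equation involves at least $n-g+1\geq3$ variables. We are thus in the second case, and any two of the $x_i$ are algebraically independent on $Y$. Since $h_1=1$ and $h_2$ is not constant, the affine functions $f(x_i;\a)$ of $\a$ are pairwise non-proportional. Their square roots $y_i$ are then linearly independent over the function field of $Q=0$. But $y_i\,\partial_iQ$ is proportional to $h(x_i)$. Taking the divided difference over $g+1$ indices, one of which has $\partial_iQ\neq0$, gives a nontrivial linear relation between the $y_i$, a contradiction.
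\end{proof}

\section{Divisors with multiple points}
Classically the system (\ref{qsep}) has $n+g$ integrals for any multiplicities $m_i$, because the class of $\sum m_iP_i$ is conserved \cite{ts}. The case of equal $m_i$ reduces to $m_i=1$ by rescaling $\h$. For unequal $m_i$ the second order WKB periods \cite{dun} give an obstruction that no choice of the $\tau_i$ removes.

\begin{prop}\label{anom}
Let the $m_i$ be not all equal, and let the $\tau_i$ be arbitrary polynomials. Suppose that for some $\a^*$ the polynomial $f(x;\a^*)$ has its generic degree, $r\leq g$ double roots $x_j^*$ with $\phi(x_j^*)\neq0$, and no other multiple roots. Then at most $n+g-r$ independent elements of $\D$ commute with $I_{g+1},\ldots,I_n$.
\end{prop}

\begin{proof}
Put $T=f/\phi^2$, and let $\nabla$ be the gradient in $\a_1,\ldots,\a_g$.

\emph{1. Formal eigenfunctions.} Let $\rho_i=m_iy_i/\phi(x_i)+O(\h)$ be the formal solution, in the variable $x_i$ at fixed $\a$, of
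\[
\rho_i^2+\h\rho_i'=m_i^2\bigl(T+\h^2\tau_i/\phi^2\bigr).
\]
Its coefficients are rational in $x_i,y_i,\a$, and the coefficient of $\h$ is $-T'/4T$. With $S=\sum_i\int\rho_i\,dx_i$ and $\Psi=\exp(S/\h)$ we have $I_k\Psi=\a_k\Psi$. The components of $\theta=\nabla S|_{\h=0}$ are primitives of the forms (\ref{abel}).

The algebra $\mathcal A$ acts on $\F[[\h]]\Psi$, derivatives being taken at fixed $\a$. Modulo $\h$ each element acts as multiplication by its symbol, so the action extends to $\D$. Let $J\in\D$ commute with $I_{g+1},\ldots,I_n$. Then $J\Psi=\eta\Psi$, where $\eta=\bar J+O(\h)$ has single-valued coefficients on $X^n$ and
\begin{equation}\label{eig}
\h^{-1}\Psi^{-1}(I_l-\a_l)(\eta\Psi)=0,\qquad l>g .
\end{equation}

We now solve (\ref{eig}) near a generic point. For $\xi\in\C^g$ shift $\a_1,\ldots,\a_g$ by $\h\xi$. This does not change the eigenvalues of $I_l$, $l>g$, so
\[
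\Psi(\a+\h\xi)/\Psi(\a)=N(x,\xi)\exp(\xi\cdot\theta)
\]
is a solution. Here $N=1+O(\h)$ has coefficients polynomial in $\xi$. A differential identity that holds for all exponentials holds for all functions. Hence $\bigl(N(x,\partial_\theta)G\bigr)(\theta(x))$ is a solution for every series $G=G_0(\theta)+\h G_1(\theta)+\cdots$. At leading order (\ref{eig}) says that $\eta$ is a function of $\theta$. By induction on the order, every solution has this form with a unique $G$. For our $\eta$ we have $G_0=\bar J$.

\emph{2. The obstruction.} We work modulo $\h^3$. Let $Y$ be the component through our point of the fibre of the map $X^n\to\mathrm{Pic}\,X$ given by $\sum m_iP_i$. It is smooth and projective. Take a loop in $Y$ avoiding the singularities of the coefficients, with projections $\gamma_1,\ldots,\gamma_n$ to $X$. Along it $S$ increases by $\Pi_0(\a)+\h\Pi_1+\h^2\Pi_2(\a)+\cdots$.

Since $\theta$ is constant on the loop, $\sum m_i\gamma_i=0$ in $H_1(X)$, and so $\nabla\Pi_0$ vanishes identically. The term $\Pi_1$ is constant. Thus $N$ is multiplied by $1+\h^2\xi\cdot\nabla\Pi_2$, while $\eta$ and the germ $G$ do not change. Consequently
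\begin{equation}\label{obs}
\nabla\Pi_2\cdot\partial_\theta\bar J=0 .
\end{equation}
Solving for $\rho_i$ to second order and integrating by parts gives
\begin{equation}\label{per}
\Pi_2=\sum_{i=1}^n\oint_{\gamma_i}\Bigl(\frac{T''}{48\,m_i\,T^{3/2}}+\frac{m_i\tau_i}{2\phi^2\,T^{1/2}}\Bigr)dx .
\end{equation}

\emph{3. The classes $\gamma=\sum\gamma_i/m_i$ span $H_1(X,\mathbb Q)$.} The dual map $H^1(X)\to H^1(Y)$ is a morphism of Hodge structures, and its kernel is locally constant as $Y$ varies. If the kernel were nonzero, it would contain a holomorphic form $h(x)dx/y\neq0$ such that $\sum h(x_i)dx_i/(m_iy_i)$ vanishes on all nearby fibres. By (\ref{abel}), the numbers $h(x_i)/m_i^2$ would then be the values at $x_i$ of a polynomial of degree less than $g$, for all $x$ in an open set. Their divided difference over any $g+1$ indices would vanish identically. But it has a pole at $x_i=x_j$ whenever $i,j$ are among these indices and $m_i\neq m_j$.

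\emph{4. Periods near $\a^*$.} Near $x_j^*$ choose a coordinate $\zeta$ with $T=\zeta^2+\epsilon_j(\a)$. At $\a^*$ the vectors
\[
\nabla\epsilon_j=\bigl(1,x_j^*,\ldots,(x_j^*)^{g-1}\bigr)/\phi(x_j^*)
\]
are linearly independent. The vanishing cycles $\beta_1,\ldots,\beta_r$ encircle $r\leq g$ disjoint pairs of branch points, so they are independent in $H_1(X)$.

Write $T''dx=\bigl(A_0+A_1\zeta+(\zeta^2+\epsilon_j)A_2(\zeta)\bigr)d\zeta$, with coefficients holomorphic in $\a$. Here $A_0(\a^*)\neq0$, and
\[
\int\frac{d\zeta}{(\zeta^2+\epsilon)^{3/2}}=\frac{\zeta}{\epsilon\sqrt{\zeta^2+\epsilon}}.
\]
So each passage between the colliding branch points contributes $\pm2A_0/\epsilon_j$ to $\oint T''T^{-3/2}dx$. The remaining terms, including those with $\tau_i$, have at most logarithmic singularities. Hence
\[
\Pi_2=\sum_{j=1}^r\Bigl((\gamma\circ\beta_j)\frac{\kappa_j}{\epsilon_j}+b_j\log\epsilon_j\Bigr)+b_0,
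\]
where $\circ$ is the intersection number, $\kappa_j$ and $b_j$ are holomorphic at $\a^*$, and $\kappa_j(\a^*)\neq0$.

Take any $r$ collections of cycles whose numbers $\gamma\circ\beta_j$ form a nondegenerate matrix. Letting $\epsilon_1=\cdots=\epsilon_r\to0$, we see that the $r$ vectors $\nabla\Pi_2$ are independent outside a proper analytic subset. There are only countably many choices of homology classes, so almost every $\a$ near $\a^*$ avoids all these subsets. For such $\a$, step 3 supplies $r$ loops in $Y$ with independent vectors $\nabla\Pi_2$. By (\ref{obs}), at most $g-r$ symbols $\bar J$ are independent on $X^n$.
\end{proof}

\begin{exam}
The deformed oscillators of \cite[Examples 7 and 8]{ts} have the curves
\[
y^2=x(x-x_0)(A^2x^4+Bx^3+\a_3x^2+\a_2x+\a_1),\qquad y^2=x(A^2x^3+\a_2x+\a_1),
\]
where $Ax_0\neq0$. The quartic can be made equal to $(Ax^2+Bx/2A+C)^2$ with generic $C$, and the cubic can be given a nonzero double root. So $r=g$ in both cases. For unequal multiplicities these systems are maximally superintegrable classically, but their quantum Hamiltonians $I_n$ have no integral in $\D$ independent of $I_1,\ldots,I_n$.
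\end{exam}

\section{Non-hyperelliptic curves}
Let $2\leq a<b$ be coprime and put $g=(a-1)(b-1)/2$. Give $x,p,\h$ the weights $a,b,a+b$. List the monomials $x^ip^j$ with $j<a$ as $E_1,E_2,\ldots$ in order of increasing weight $w_k$. Then $w_g=2g-2$, and $w_k=g+k-1$ for $k>g$.

Consider (\ref{sep}) with $n>g$ and the same operators for each $i$. Assume that $L_0-p^a+x^b$ and $L_1,\ldots,L_n$ are $\C[\h]$-combinations of monomials $E_k$ of weight less than $ab$, and that $L_k=E_k$ for $k\leq g$. The generic curve $\Phi=\bar L_0+\sum\a_k\bar L_k=0$ has genus $g$ and one point at infinity. At that point $E_k$ has a pole of order $w_k$, and $\omega_k=E_k\,dx/\Phi_p$ has order $2g-2-w_k$. The forms $\omega_k$ are regular elsewhere, so $\omega_1,\ldots,\omega_g$ are a basis of holomorphic differentials.

\begin{prop}\label{nonhyp}
For these systems every function in $Z$ is the symbol of an element of $\Z$, and $I_{g+1},\ldots,I_n$ have $n+g$ independent common integrals in $\D$.
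\end{prop}

In place of Cantor's algorithm we quantize one chart of the Hilbert scheme $\mathrm{Hilb}^n(\C^2)$. The whole scheme is quantized in \cite{kr}, but we need only two classical facts.
\begin{itemize}
\item $\mathrm{Hilb}^n(\C^2)$ is smooth and irreducible. Its non-reduced points form an irreducible divisor, whose generic point has one double point with a generic tangent direction \cite{fog}.
\item Fix $n$ monomials forming a set closed under division. The ideals for which they are a basis of the quotient form an affine open set. Its coordinate ring is generated by the coefficients of the expansions of all monomials in this basis \cite{hai}.
\end{itemize}

For an operator $Q$ in one variable define $\chi_k(Q)\in\D$ by
\[
Q^{(i)}=\sum_{k=1}^nE_k^{(i)}\chi_k(Q),\qquad i=1,\ldots,n .
\]
If $Q$ is a monomial, $\chi_k(Q)$ is homogeneous of weight $\mathrm{wt}\,Q-w_k$ under the scaling of $x,p,\h$.

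\begin{lem}\label{ring}
The $\chi_k(Q)$ lie in a graded $\C[\h]$-algebra $\mathcal B\subset\D$ of symmetric elements which is closed under $\h^{-1}[\cdot,\cdot]$, has no nonzero elements of negative weight, and has only constants in weight zero.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the chart with basis $E_1,\ldots,E_n$. Since the $\bar L_k$ are linearly independent, $w_n<ab$, and every other monomial has weight greater than $w_n$. So $\C[\mathcal U]$ is generated by functions $\bar\chi_k(Q)$ of positive weight.

We use two systems of canonical variables. The first is $(x,p)$. The matrix $(\bar E_k^{(i)})$ is invertible exactly over the reduced points of $\mathcal U$. So all coefficients of the expansion of $\chi_k(Q)$ in $\F[[\h]]$ are regular there.

The second system consists of the coefficients $U_k$ in (\ref{inp}) and the operators $\h\,\partial/\partial U_k$. They generate a Weyl algebra $\mathcal A_1$, whose ring of fractions $\D_1$ consists of symmetric elements of $\D$. Take $\phi=1$ in (\ref{inp}). By (\ref{can}), the $V_k$ are obtained from the new momenta by a matrix which is polynomial in the $U_k$ and has determinant $\pm1$. The new phase space is therefore the chart of ideals $(U(x),\,p-V(x))$, which contains the generic non-reduced point.

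Using $p_i=V(x_i)$ and $U(x_i)=0$ repeatedly, write $Q^{(i)}=\sum_{j<n}x_i^jQ_j$ with $Q_j\in\mathcal A_1$. Then the column $\chi(Q)$ is obtained from $(Q_j)$ by inverting the matrix $((E_k)_j)$. The symbol of this matrix is invertible at all points of this chart that lie in $\mathcal U$. So $\chi_k(Q)\in\D_1$, and its normally ordered expansion in the second system is regular at these points.

Let $\mathcal B$ be spanned by the homogeneous elements of $\D_1$ having both regularity properties. By (\ref{star}) it is a ring. If an element of $\mathcal B$ has zero symbol, then its quotient by $\h$ is in $\mathcal B$, which gives closure under $\h^{-1}[\cdot,\cdot]$. The symbol of an element of $\mathcal B$ is regular on $\mathcal U$ outside codimension two, hence on all of $\mathcal U$. A nonzero element of negative weight, divided by the largest possible power of $\h$, would thus give a nonzero function of negative weight in $\C[\mathcal U]$, which is impossible. An element of weight zero differs from a constant by $\h$ times an element of negative weight.
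\end{proof}

\begin{proof}[Proof of Proposition \ref{nonhyp}]
The solutions of (\ref{aux}) are $H_k=-\chi_k(L_0+\sum c_lL_l)$. So $H_k$ is the sum of $\chi_k(x^b-p^a)$, of weight $ab-w_k$, and a $\C[\h,c]$-combination of elements of $\mathcal B$ of smaller weight. Put
\[
\partial_j=\h^{-1}[H_{g+j},\,\cdot\,],\qquad t_j=\chi_{n+1-j}(E_{n+1}),\qquad j=1,\ldots,n-g .
\]
The $\partial_j$ are commuting derivations of $\mathcal B[c]$. Since $a+b-(ab-w_{g+j})=j$, the leading term of $H_{g+j}$ lowers weights by $j$. The other terms, apart from their central coefficients, lower them by more. The element $t_j$ has weight $j$. By Lemma \ref{ring}, each $\partial_j$ is locally nilpotent, $\partial_jt_i=0$ for $i<j$, and $\partial_jt_j\in\C$.

The constant $\partial_jt_j$ can be computed at $\h=0$, and we claim that it is nonzero. Fix $c$ and consider the flow of $\bar H_{g+j}$ on the curve defined by (\ref{aux}). Differentiating (\ref{aux}) with respect to $p_i$ gives
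\[
\sum_i\omega_l(\dot P_i)=\pm\delta_{l,g+j},\qquad l=1,\ldots,n .
\]
So the class of $D=\sum P_i$ is conserved. The function $G=E_{n+1}-\sum_k\bar\chi_k(E_{n+1})E_k$ has divisor $D+D^*-(n+g)\infty$, where $D^*$ is effective of degree $g$. A generic class of degree $g$ contains only one effective divisor, so $D^*$ does not move. The residues of $\dot G\omega_{g+j}/G$ at finite points therefore add up to $\pm1$. If $\partial_jt_j=0$, then $\bar t_1,\ldots,\bar t_j$ are conserved and $\dot G/G$ vanishes to order at least $j+1$ at infinity. The pole of $\omega_{g+j}$ has order $j+1$, so there is no residue at infinity. This contradicts the residue theorem.

Rescale $t_j$ so that $\partial_jt_j=1$, and use the standard Dixmier projectors
\[
\pi_j(J)=\sum_{r\geq0}\frac{(-t_j)^r}{r!}\,\partial_j^rJ .
\]
The sums are finite, and direct substitution gives
\[
\partial_j\pi_j=0,\qquad J=\sum_{r\geq0}\frac{t_j^r}{r!}\,\pi_j(\partial_j^rJ),\qquad \partial_i\pi_j=\pi_j\partial_i\quad(i>j).
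\]
Apply the middle identity for $j=n-g,\ldots,1$ in turn. It expresses each element of $\mathcal B[c]$ as a sum of monomials in the $t_j$ multiplied by elements of $\mathcal B[c]$ that commute with $H_{g+1},\ldots,H_n$. By Lemma \ref{sub}, $e$ maps the latter into $\Z$.

Let $Z_0\subset Z$ be the field of symbols of $\Z$. The $\bar\chi_k(Q)$ generate the field of all symmetric rational functions, so that field equals $Z_0(\bar t_1,\ldots,\bar t_{n-g})$. Hence $Z_0$ has transcendence degree at least $n+g$. That of $Z$ is at most $n+g$, since $Z$ is annihilated by $n-g$ independent vector fields. So $Z$ is algebraic over $Z_0$, and the $\bar t_j$ are algebraically independent over $Z_0$. A field is algebraically closed in a purely transcendental extension, and therefore $Z=Z_0$.
\end{proof}

\section{Conclusion}
For divisors with simple points, conservation of the divisor class has an exact quantum form on hyperelliptic curves and on the curves $p^a=x^b+\cdots$. In the hyperelliptic case the reduced divisor obeys the same commutation relations and the same quantum curve equation as the original one, and the classical integrals of \cite{ts} are recovered at $\h=0$. Unequal multiplicities give the points different Planck constants $\h/m_i$, and the cancellation of periods behind Abel's theorem then fails at order $\h^2$.

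Our results are algebraic: we have not studied domains or self-adjointness of the operator fractions. We also leave open the case of general plane curves, and the exact number of quantum integrals for unequal multiplicities when the family contains no curve satisfying the hypothesis of Proposition \ref{anom} with $r=g$.

\begin{thebibliography}{99}
\bibitem{ts} A.V. Tsiganov, Superintegrable systems and Riemann-Roch theorem, arXiv:1910.08269.
\bibitem{cantor} D.G. Cantor, Computing in the Jacobian of a hyperelliptic curve, Math. Comp. 48 (1987), 95--101.
\bibitem{tsk} A.V. Tsiganov, The Kepler problem: polynomial algebra of non-polynomial first integrals, arXiv:1903.08846.
\bibitem{tsgl} A.V. Tsiganov, Reduction of divisors for classical superintegrable $GL(3)$ magnetic chain, arXiv:2004.05775.
\bibitem{serg} A. Sergyeyev, Exact solvability of superintegrable Benenti systems, arXiv:nlin/0701015.
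\bibitem{bm} M. B{\l}aszak, K. Marciniak, Classical and quantum superintegrability of St\"ackel systems, SIGMA 13 (2017), 008.
\bibitem{smir} F.A. Smirnov, Dual Baxter equations and quantization of affine Jacobian, arXiv:math-ph/0001032.
\bibitem{ko} M. Kontsevich, A. Odesskii, Multiplication kernels, Lett. Math. Phys. 111 (2021).
\bibitem{bt} O. Babelon, M. Talon, Riemann surfaces, separation of variables and classical and quantum integrability, arXiv:hep-th/0209071.
\bibitem{er} B. Enriquez, V. Rubtsov, Commuting families in skew fields and quantization of Beauville's fibration, Duke Math. J. 119 (2003), 197--219.
\bibitem{van} P. Vanhaecke, Integrable Systems in the Realm of Algebraic Geometry, Lecture Notes in Math. 1638, Springer, 2001.
\bibitem{skl} E.K. Sklyanin, Separation of variables in the Gaudin model, J. Soviet Math. 47 (1989), 2473--2488.
\bibitem{hgdr} J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani, Coupling-constant metamorphosis and duality between integrable Hamiltonian systems, Phys. Rev. Lett. 53 (1984), 1707--1710.
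\bibitem{kmp} E.G. Kalnins, W. Miller Jr., S. Post, Coupling constant metamorphosis and $N$th-order symmetries in classical and quantum mechanics, J. Phys. A 43 (2010), 035202.
\bibitem{dun} J.L. Dunham, The Wentzel-Brillouin-Kramers method of solving the wave equation, Phys. Rev. 41 (1932), 713--720.
\bibitem{kr} M. Kashiwara, R. Rouquier, Microlocalization of rational Cherednik algebras, Duke Math. J. 144 (2008), 525--573.
\bibitem{fog} J. Fogarty, Algebraic families on an algebraic surface I, II, Amer. J. Math. 90 (1968), 511--521; 95 (1973), 660--687.
\bibitem{hai} M. Haiman, $t,q$-Catalan numbers and the Hilbert scheme, Discrete Math. 193 (1998), 201--224.
\end{thebibliography}
\end{document}
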